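\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Gm}{\mathbf{G}_{\mathrm{m}}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\DeclareMathOperator{\dlog}{dlog}

\title{Subexponential Bounds for Unit Equations and Subvarieties of Tori\\ under Vojta's Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
We prove that Vojta's conjecture for rational points over a number field $K$ implies a subexponential bound for the unit equation: $a_1x_1+\dots+a_nx_n=1$ has at most $\exp(o(r))$ nondegenerate solutions in any subgroup of $(K^*)^n$ of rank $r$, uniformly in the coefficients. In particular, the conjecture implies that $a+b=c$ has $\exp(o(s))$ solutions in coprime integers composed of $s$ given primes. More generally, we obtain the bound $\exp(o(r))$ in the Mordell--Lang theorem for all subvarieties of $\Gm^n$ of bounded degree.

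\emph{Keywords:} Unit equations; Mordell--Lang theorem; local heights; Vojta's conjecture

\emph{2020 Mathematics subject classification:} 11D61 (primary); 11G35; 11J97
\end{abstract}

\section{Introduction}

The unit equation in $n$ variables over a number field $K$ is
\begin{equation}\label{eq:unit}
a_1x_1+\dots+a_nx_n=1,\qquad (x_1,\dots,x_n)\in\Gamma,
\end{equation}
where $a_1,\dots,a_n\in K^*$ and $\Gamma\subset (K^*)^n$ is a subgroup of finite rank $r$. A solution is \emph{nondegenerate} if no nonempty subsum of the left side vanishes, and there are finitely many such solutions. The basic example is $a+b=c$ in coprime integers composed of $s$ given primes, for which $n=2$ and $r=2s$. It is a long-standing question whether the number of nondegenerate solutions grows more slowly than every exponential function of $r$.

Many upper bounds are known. Evertse \cite{Ev} proved that for $n=2$ there are at most $3\cdot 7^{[K:\Q]+2|S|}$ solutions in $S$-units, and Beukers and Schlickewei \cite{BS} obtained $2^{8r+8}$ for arbitrary groups. For general $n$, Evertse, Schlickewei, and Schmidt \cite{ESS} gave the bound $\exp((6n)^{3n}(r+1))$, which Amoroso and Viada \cite{AV} lowered to $(8n)^{4n^4(n+r+1)}$. Laurent \cite{La} proved the corresponding finiteness statement for subvarieties of tori, and quantitative versions are in \cite{Re, AV}. All of these bounds are exponential in the rank. As far as we know, no subexponential bound has been published over a number field, even for $a+b=c$ and even assuming the $abc$ conjecture.

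In the other direction, Erd\H{o}s, Stewart, and Tijdeman \cite{EST} found sets of $s$ primes for which $a+b=c$ has at least $\exp((4-\varepsilon)\sqrt{s/\log s})$ solutions, and they suggested that the true maximum is $\exp(s^{2/3+o(1)})$. Konyagin and Soundararajan \cite{KS} raised the lower bound to $\exp(s^{2-\sqrt2-\varepsilon})$. For $n$ variables, Evertse, Moree, Stewart, and Tijdeman \cite{EMST} found groups over $\Q$ with at least $\exp(r^{1-1/n-\varepsilon})$ nondegenerate solutions.

We answer the question under the following form of Vojta's conjecture \cite[Conjecture 3.4.3]{Vo87}. It concerns only rational points, and it involves neither a boundary divisor nor a truncated counting function.

\begin{conjecture}[Vojta]\label{conj}
Let $V$ be a smooth projective geometrically irreducible variety over $K$ with canonical divisor $K_V$. Let $A$ be an ample divisor on $V$ and let $\varepsilon>0$. Then there are a proper closed subset $Z\subset V$ and a constant $C$ such that $h_{K_V}(P)\le\varepsilon h_A(P)+C$ for all $P\in V(K)\setminus Z$.
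\end{conjecture}

A proof of Vojta's conjecture was announced by Alp\"oge in December 2026 (see \cite[\S1.4]{Tu}). We have not seen that proof, so our main theorems are conditional on Conjecture~\ref{conj}. We assume nothing else.

By a \emph{coset} we mean a translate of a subtorus of $\Gm^n$, possibly a single point. We prove the following two theorems.

\begin{theorem}\label{thm:main}
Assume Conjecture~\ref{conj} over $K$. For all $n,\delta\ge1$ and $\varepsilon>0$ there is a constant $C=C(K,n,\delta,\varepsilon)$ with the following property. Let $X\subset\Gm^n$ be defined over $\Kbar$ by polynomials of degree at most $\delta$, and let $\Gamma\subset (K^*)^n$ be a subgroup of rank $r$. Then $X\cap\Gamma$ is covered by at most $C\exp(\varepsilon r)$ cosets contained in $X$.
\end{theorem}

\begin{theorem}\label{thm:unit}
Assume Conjecture~\ref{conj} over $K$. For every $\varepsilon>0$, equation \eqref{eq:unit} has at most $C(K,n,\varepsilon)\exp(\varepsilon r)$ nondegenerate solutions.
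\end{theorem}

By \cite{EMST}, the exponent $\varepsilon r$ cannot be replaced by $r^\theta$ for any $\theta<1$ independent of $n$. We do not reach the exponent $2/3$ suggested for $n=2$. Our constants are ineffective and, unlike those of \cite{BS, ESS, AV}, they depend on $K$.

The proof draws on several earlier ideas. Applying a Diophantine conjecture to fibered powers in order to get uniform bounds is the method of Caporaso, Harris, and Mazur \cite{CHM}. Writing the terms of a unit equation as quotients of logarithmic Wronskians goes back to Cartan, and was used over function fields by Brownawell and Masser \cite{BM}. Vojta \cite{Vo00} and Silverman \cite{Si} applied Vojta's conjecture on auxiliary varieties to detect perfect powers and common factors. The covering argument in Lemma~\ref{lem:cluster} follows the entropy estimates of Bourgain, Lindenstrauss, and Milman \cite{BLM} for subspaces of $L^1$.

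The paper proceeds as follows. In Section~\ref{sec:vojta}, we deduce from Conjecture~\ref{conj} a height inequality for subvarieties of tori. Section~\ref{sec:strategy} states the key covering result and describes its proof. In Section~\ref{sec:powers}, we apply the height inequality to fibered powers. In Section~\ref{sec:clusters}, which is unconditional, we divide vectors of local heights into a small number of clusters. Section~\ref{sec:results} completes the proofs.

\section{Overview of Vojta's conjecture for subvarieties of tori: forms and heights}\label{sec:vojta}

We normalize the absolute values $|\cdot|_v$ of $K$ so that the product formula holds and $h(x_0:\dots:x_N)=\sum_v\log\max_i|x_i|_v$ is the absolute logarithmic height. We write $\dlog f=df/f$.

Let $V$ be a closed geometrically irreducible subvariety of dimension $d\ge1$ of a split torus over $K$. A \emph{divisorial valuation} $\nu$ of $K(V)$ is the order of vanishing along a prime divisor on a smooth projective model of $V$. We write $\OO_\nu$ for its valuation ring. Let $\Lambda_\nu\subset\Omega_{K(V)/K}$ be the $\OO_\nu$-module generated by the forms $df$ with $f\in\OO_\nu$ and the forms $\dlog\chi$ with $\chi$ a character of the torus.

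\begin{definition}\label{def:log}
A form $\sigma\in(\bigwedge^d\Omega_{K(V)/K})^{\otimes w}$ is \emph{logarithmic of weight $w$} if it lies in $(\bigwedge^d\Lambda_\nu)^{\otimes w}$ for every divisorial valuation $\nu$.
\end{definition}

The next proposition is the only place where Conjecture~\ref{conj} is used.

\begin{proposition}\label{prop:vojta}
Assume Conjecture~\ref{conj}. Let $\sigma_0,\dots,\sigma_s$ be nonzero logarithmic forms of weight $w\ge1$ on $V$, and let $\varphi=(\sigma_0:\dots:\sigma_s)$ be the rational map they define. Let $u_1,\dots,u_N$ generate the character group of the torus. Then there are a proper closed subset $Z\subset V$ and a constant $C$ such that
\[
h(\varphi(P))\le 2w\sum_v\max_{1\le l\le N}\bigl|\log|u_l(P)|_v\bigr|+C\qquad\text{for all }P\in V(K)\setminus Z.
\]
\end{proposition}

\begin{proof}
The map $\iota=(1:u_1:u_1^{-1}:\dots:u_N:u_N^{-1})$ embeds $V$ as a closed subvariety of the chart $x_0\ne0$ of $\PP^{2N}$, and the sum over $v$ in the statement is $h(\iota(P))$. Choose a projective resolution $V'$ of the closure of $\iota(V)$ on which $\varphi$ is a morphism. Let $E$ be the pullback to $V'$ of the hyperplane $x_0=0$. It is effective and big.

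Let $\nu$ be the valuation of a prime divisor of $V'$. If this divisor is not a component of $E$, then all characters are units at $\nu$, so $\Lambda_\nu$ consists of regular forms. If it is a component of $E$, then $\Lambda_\nu$ consists of forms with logarithmic poles, so the elements of $\bigwedge^d\Lambda_\nu$ have at most a simple pole. Hence each $\sigma_j$ is a global section of $w(K_{V'}+E)$. Outside the base locus of these sections,
\[
h(\varphi(P))\le w\,h_{K_{V'}}(P)+w\,h_E(P)+O(1).
\]

Since $E$ is big, there are an ample divisor $A$ and an integer $a\ge1$ such that $aE-A$ is linearly equivalent to an effective divisor. Conjecture~\ref{conj} with $\varepsilon=1/a$ gives $h_{K_{V'}}\le h_A/a+O(1)\le h_E+O(1)$ outside a proper closed subset. We conclude by noting that $h_E=h\circ\iota+O(1)$ and that $V$ and $V'$ are isomorphic outside proper closed subsets.
\end{proof}

\section{Overview of strategy}\label{sec:strategy}

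Fix $m\ge2$ and let $T=\Gm^m$, with coordinates $y_1,\dots,y_m$. Let $U\subset T$ be the hyperplane $y_1+\dots+y_m=1$. Fix a surjective homomorphism $\pi\colon T\to B$ of split tori, and for $b\in B$ let $U_b=U\cap\pi^{-1}(b)$ with its reduced structure. A hypersurface in a torus maps onto such a fiber by sending a point to the ratios of the terms of its equation. The map $\pi$ depends only on which monomials occur in the equation, so finitely many choices of $\pi$ account for all hypersurfaces of bounded degree.

\begin{definition}\label{def:adm}
A point $b\in B(K)$ is \emph{admissible} if $U_b$ is geometrically irreducible and the functions $y_1,\dots,y_m$ on $U_b$ are linearly independent over $\Kbar$.
\end{definition}

Since $m\ge2$, the fiber over an admissible point has positive dimension. Theorem~\ref{thm:main} will follow by induction on the dimension from the next statement.

\begin{proposition}\label{prop:cover}
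Assume Conjecture~\ref{conj} and let $\varepsilon>0$. There are constants $C$ and $D$, depending only on $K$, $\pi$ and $\varepsilon$, with the following property. For every admissible $b$ and every subgroup $\Gamma\subset T(K)$ of rank at most $r$, the set $U_b\cap\Gamma$ is covered by the zero sets of at most $C\exp(\varepsilon r)$ polynomials of degree at most $D$, none of which vanishes identically on $U_b$.
\end{proposition}

To a point $y\in T(K)$ we attach its vector of local heights and the $\ell^1$-norm of that vector,
\[
\lambda(y)=(\log|y_j|_v)_{v,j},\qquad \|y\|=\|\lambda(y)\|_1=2\sum_{j=1}^m h(y_j)\le 2m\,h(1:y_1:\dots:y_m).
\]
The map $\lambda$ is a homomorphism, so $\lambda(\Gamma)$ spans a real vector space of dimension at most $r$. For points $y^{(1)},\dots,y^{(k)}$ of norm about $H$, we estimate
\begin{equation}\label{eq:max}
\Bigl\|\max_{1\le i\le k}|\lambda(y^{(i)})|\Bigr\|_1
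\end{equation}
in two ways. Here the absolute value and the maximum are taken coordinate by coordinate.

For a general $k$-tuple on one fiber $U_b$, Proposition~\ref{prop:vojta} shows that \eqref{eq:max} is at least a constant times $kH$, and this constant does not depend on $k$. On the other hand, the points of $\Gamma$ of norm about $H$ can be divided into $\exp(\varepsilon r)$ clusters, in each of which \eqref{eq:max} is $O_\varepsilon(\sqrt{k}\,H)$. When $k$ is large in terms of $\varepsilon$, no $k$-tuple from a cluster is general. Each cluster therefore lies on a proper subvariety of $U_b$ of bounded degree. A second application of Proposition~\ref{prop:vojta} shows that only $O(r)$ dyadic ranges of $H$ need to be considered.

\section{Height inequalities on fibered powers}\label{sec:powers}

Let $B'\subset B$ be an irreducible closed subset in which the admissible points are Zariski dense. Then $B'$ is geometrically irreducible. Put $F=K(B')$.

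Geometric irreducibility of fibers is a constructible condition \cite[9.7.7]{EGA}, and a linear relation on the generic fiber spreads out over a dense open set. So the reduced generic fiber of $U$ over $B'$ is geometrically irreducible, and $y_1,\dots,y_m$ are linearly independent over $F$ in its function field $L$. In particular $F$ is algebraically closed in $L$.

For $k\ge1$, let $W_k\subset T^k$ be the closure of the generic fiber of
\begin{equation}\label{eq:power}
\{(y^{(1)},\dots,y^{(k)})\in U^k:\ \pi(y^{(1)})=\dots=\pi(y^{(k)})\in B'\}\longrightarrow B'.
\end{equation}
The variety $W_k$ is geometrically irreducible. Its function field is generated by $k$ copies $L_1,\dots,L_k$ of $L$ that are algebraically independent over $F$.

\begin{lemma}\label{lem:spread}
Let $Z\subset W_k$ be a proper closed subset. For all $b$ in a dense open subset of $B'$, we have $U_b^k\subset W_k$ and $U_b^k\not\subset Z$.
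\end{lemma}

\begin{proof}
Under \eqref{eq:power}, the complement of $W_k$ has a constructible image that misses the generic point, and $W_k\setminus Z$ has a constructible image that contains it.
\end{proof}

Number the coordinates so that $y_1,\dots,y_e$ is a transcendence basis of $L/F$. Let $\partial_1,\dots,\partial_e$ be the commuting $F$-derivations $\partial_l=y_l\,\partial/\partial y_l$ of $L$, and put $\eta=\dlog y_1\wedge\dots\wedge\dlog y_e$.

For a valuation ring $\OO$ with fraction field $L$, let $\fa(\OO)\subset L$ be the $\OO$-module generated by the Jacobians
\begin{equation}\label{eq:jac}
(\omega_1\w\dots\w\omega_e)/\eta,\qquad \omega_l\in\{df:f\in\OO\}\cup\{\dlog y_1,\dots,\dlog y_m\}\subset\Omega_{L/F}.
\end{equation}
Here $\w$ denotes the exterior product. We allow $\OO=L$, and we do not require $\OO$ to contain $F$. Put $y_0=1$.

\begin{lemma}\label{lem:wronskian}
There are an integer $w\ge1$ and an element $\Delta\in L^*$ such that $y_j\Delta\in\fa(\OO)^w$ for $0\le j\le m$ and for every $\OO$.
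\end{lemma}

\begin{proof}
Write $\fa=\fa(\OO)$. Replacing at most one factor of $\eta$ shows that $\fa$ contains $1$, the elements $(\partial_ly_j)/y_j$, and $\partial_lf$ for every $f\in\OO$. Since $\OO$ is a valuation ring, every element of $\fa^a$ can be written as $t^af$ with $t\in\fa$, $1/t\in\OO$ and $f\in\OO$. The identity
\[
\partial_l(t^af)=t^a\,\partial_lf-a\,t^{a+1}f\,\partial_l(1/t)
\]
gives $\partial_l(\fa^a)\subset\fa^{a+2}$. By induction, $(\partial^\alpha y_j)/y_j\in\fa^{2|\alpha|}$ for every multi-index $\alpha$.

We claim that the vectors $(\partial^\alpha y_1,\dots,\partial^\alpha y_m)$ span $L^m$. Their annihilator in $L^m$ is stable under each $\partial_l$. If it is nonzero, choose in it a nonzero vector of minimal support and scale one coordinate to $1$. This vector is killed by every $\partial_l$, so its coordinates lie in $F$. That contradicts the linear independence of the $y_j$, and the claim follows.

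We can therefore choose $\alpha_1=0,\alpha_2,\dots,\alpha_m$ so that the matrix $G=((\partial^{\alpha_i}y_j)/y_j)_{i,j}$ is invertible. Put $\Delta=\det G$ and $w=2\sum_i|\alpha_i|$. Then $\Delta$ and all minors of $G$ lie in $\fa^w$. Differentiating $y_1+\dots+y_m=1$ gives
\[
G\cdot(y_1,\dots,y_m)^{\mathrm t}=(1,0,\dots,0)^{\mathrm t}.
\]
By Cramer's rule, each $y_j\Delta$ with $j\ge1$ is a minor of $G$ up to sign.
\end{proof}

Put $\kappa=4mw$ and $q=2\kappa$. These integers depend on $B'$ but not on $k$.

\begin{proposition}\label{prop:ineq}
Assume Conjecture~\ref{conj}.
\begin{itemize}
\item[(a)] For every $k\ge1$, there are a proper closed subset $Z_k\subset W_k$ and a constant $C_k$ such that
\[
\sum_{i=1}^k\|y^{(i)}\|\le\kappa\,\Bigl\|\max_i|\lambda(y^{(i)})|\Bigr\|_1+C_k\qquad\text{for all }(y^{(1)},\dots,y^{(k)})\in W_k(K)\setminus Z_k.
\]
\item[(b)] There are a proper closed subset $Z_0\subset W_1$ and a constant $C_0$ such that
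\[
\|y\|\le(q+1)\,\|yz^{-q}\|+C_0\qquad\text{for all }y\in W_1(K)\setminus Z_0\text{ and all }z\in T(K).
\]
\end{itemize}
\end{proposition}

\begin{proof}
(a) Choose a transcendence basis of $F/K$ consisting of characters of $B$, and let $\eta_0$ be the exterior product of their logarithmic differentials. If $B'$ is a point, take $\eta_0=1$. Let $\Delta_i\in L_i$ be the copy of $\Delta$. Using differentials over $K$, put
\[
\eta_i=\dlog y^{(i)}_1\wedge\dots\wedge\dlog y^{(i)}_e,\qquad \Theta=\eta_0\wedge\eta_1\wedge\dots\wedge\eta_k.
\]
Then $\Theta$ is a nonzero form of top degree $d$ on $W_k$.

Let $\nu$ be a divisorial valuation of $K(W_k)$. For each $i$, let $J_i$ be one of the Jacobians \eqref{eq:jac} for the valuation ring $\OO_\nu\cap L_i$, formed from $\omega_{i,1},\dots,\omega_{i,e}$. View these as differentials over $K$, so that they lie in $\Lambda_\nu$. Exterior multiplication by $\eta_0$ kills $\Omega_{F/K}$, so
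\[
J_i\,\eta_0\wedge\eta_i=\eta_0\wedge\omega_{i,1}\wedge\dots\wedge\omega_{i,e}.
\]
Hence $J_1\cdots J_k\,\Theta\in\bigwedge^d\Lambda_\nu$. It follows from Lemma~\ref{lem:wronskian} that the forms
\[
\Bigl(\prod_{i=1}^k y^{(i)}_{j_i}\Delta_i\Bigr)\Theta^{\otimes w},\qquad 0\le j_1,\dots,j_k\le m,
\]
are logarithmic of weight $w$. They define the Segre product of the maps $(1:y^{(i)}_1:\dots:y^{(i)}_m)$, whose height is at least $\frac1{2m}\sum_i\|y^{(i)}\|$. Proposition~\ref{prop:vojta}, with the characters $y^{(i)}_j$, gives (a).

(b) Let $z_1,\dots,z_m$ be the coordinates on the second factor of $W_1\times T\subset T\times T$. We repeat the construction with $k=1$, replacing $\Theta$ by $\Theta\wedge\dlog z_1\wedge\dots\wedge\dlog z_m$. The coordinates of $yz^{-q}$ and of $z$ generate the character group of $T\times T$. So Proposition~\ref{prop:vojta} gives
\[
\|y\|\le\kappa\bigl(\|yz^{-q}\|+\|z\|\bigr)+C
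\]
outside the zero set of a polynomial $Q(y,z)$ that does not vanish identically on $W_1\times T$. Since $q\|z\|\le\|y\|+\|yz^{-q}\|$ and $q=2\kappa$, we get
\begin{equation}\label{eq:qpower}
\|y\|\le(q+1)\|yz^{-q}\|+2C\qquad\text{whenever }Q(y,z)\ne0.
\end{equation}

Let $Z_0$ be the set of $y\in W_1$ for which $Q(y,\cdot)$ is the zero polynomial. For $y\notin Z_0$ and any $z\in T(K)$, there is a point $u\in\{1,\dots,\deg Q+1\}^m$ with $Q(y,zu)\ne0$. We apply \eqref{eq:qpower} to $(y,zu)$. Since $\|u\|$ is bounded, (b) follows.
\end{proof}

Part (b) limits the number of different sizes that solutions can have.

\begin{lemma}\label{lem:scales}
Assume Conjecture~\ref{conj}, and choose an integer $g$ with $2^{g-2}\ge q(q+1)$. Let $\Gamma\subset T(K)$ have rank at most $r$. Then $\lfloor\log_2\|y\|\rfloor$ takes at most $gr$ values on the points $y\in\Gamma\cap(W_1\setminus Z_0)$ with $\|y\|\ge\max(1,2C_0)$.
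\end{lemma}

\begin{proof}
Otherwise more than $r$ of the values are congruent modulo $g$. Choose points $y^{(1)},\dots,y^{(r+1)}$ realizing such values in increasing order. Summing a geometric series gives
\begin{equation}\label{eq:gap}
q(q+1)\sum_{i<l}\|y^{(i)}\|<\|y^{(l)}\|\qquad\text{for every }l.
\end{equation}

The vectors $\lambda(y^{(i)})$ are linearly dependent, so for some $l$ we have $\lambda(y^{(l)})=\sum_{i<l}c_i\lambda(y^{(i)})$ with $c_i\in\R$. Let $n_i$ be an integer nearest to $c_i/q$, and put $z=\prod_{i<l}(y^{(i)})^{n_i}$. Then
\[
\|y^{(l)}z^{-q}\|\le\frac q2\sum_{i<l}\|y^{(i)}\|.
\]
Since $C_0\le\frac12\|y^{(l)}\|$, Proposition~\ref{prop:ineq}(b) gives $\|y^{(l)}\|\le q(q+1)\sum_{i<l}\|y^{(i)}\|$. This contradicts \eqref{eq:gap}.
\end{proof}

\section{Clusters in spaces of dimension at most $r$}\label{sec:clusters}

We now bound \eqref{eq:max} from above on suitable clusters. Let $I$ be a finite set.

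\begin{theorem}[Lewis]\label{thm:lewis}
Every subspace of $\R^I$ of dimension $\rho\ge1$ has a basis $f_1,\dots,f_\rho$ such that, with $\mu(x)=(\sum_jf_j(x)^2)^{1/2}$,
\[
\sum_{x\in I,\ \mu(x)\ne0}\frac{f_j(x)f_l(x)}{\mu(x)}=
\begin{cases}1/\rho&\text{if }j=l,\\ 0&\text{otherwise.}\end{cases}
\]
\end{theorem}

\begin{proof}
This is the case $p=1$ of \cite[Theorem 1]{Le}.
\end{proof}

\begin{theorem}[Sudakov]\label{thm:sudakov}
There is an absolute constant $c>0$ with the following property. If $\xi_1,\dots,\xi_N$ are jointly Gaussian with mean zero, $a>0$, and $\mathbf{E}(\xi_i-\xi_j)^2\ge a^2$ for all $i\ne j$, then $\mathbf{E}\max_i\xi_i\ge c\,a\sqrt{\log N}$.
\end{theorem}

\begin{proof}
See \cite[Theorem 3.18]{LT}.
\end{proof}

\begin{lemma}\label{lem:cluster}
There is an absolute constant $c_0$ with the following property. Let $A\subset\R^I$ be a finite set of vectors of $\ell^1$-norm at most $1$ whose span has dimension at most $r$, and let $t>0$. Then $A$ can be partitioned into at most $\exp(c_0r/t)$ parts such that
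\[
\Bigl\|\max_{1\le i\le k}|a_i|\Bigr\|_1\le1+t\sqrt k
\]
for every $k$ and all $a_1,\dots,a_k$ in the same part.
\end{lemma}

\begin{proof}
We may assume that the span of $A$ has dimension $\rho\ge1$, and we apply Theorem~\ref{thm:lewis} to it. Discard the points where $\mu$ vanishes, since all elements of $A$ vanish there. Summing the relations with $j=l$ shows that $\mu$ is a probability measure. Write $\|\cdot\|_{(p)}$ for the norm of $L^p(\mu)$, and replace each $a\in A$ by $a/\mu$. This turns $\ell^1$-norms into $\|\cdot\|_{(1)}$-norms and commutes with taking maxima. The functions $\phi_j=\sqrt\rho\,f_j/\mu$ form an orthonormal basis of the span of $A$ in $L^2(\mu)$, and $\sum_j\phi_j^2=\rho$ everywhere.

Let $\gamma=\sum_j\gamma_j\phi_j$, where the $\gamma_j$ are independent standard Gaussian variables. Each value of $\gamma$ has variance $\rho$. Therefore $\mathbf{E}\|\gamma\|_{(4)}\le(3\rho^2)^{1/4}\le2\sqrt r$.

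Suppose that $A'\subset A$ is nonempty and has $L^2(\mu)$-diameter at most $s$. Choose a maximal subset $A''\subset A'$ whose points have mutual distances at least $s/4$, and fix $a_0\in A''$. For $a\in A''$, H\"older's inequality gives
\[
\langle\gamma,a-a_0\rangle\le\|\gamma\|_{(4)}\|a-a_0\|_{(4/3)}
\le\|\gamma\|_{(4)}\|a-a_0\|_{(1)}^{1/2}\|a-a_0\|_{(2)}^{1/2}\le\|\gamma\|_{(4)}\sqrt{2s}.
\]
Applying Theorem~\ref{thm:sudakov} to the variables $\langle\gamma,a-a_0\rangle$, we find
\[
c\,\frac s4\sqrt{\log|A''|}\le2\sqrt{2rs}.
\]
Thus $|A''|\le\exp(c_0r/s)$ with $c_0=128/c^2$. Assigning each point of $A'$ to a nearest point of $A''$ partitions $A'$ into at most $\exp(c_0r/s)$ sets of diameter at most $s/2$.

Choose $J\ge1$ so that $A$ has diameter at most $2^Jt$, and apply this step successively with $s=2^Jt,\,2^{J-1}t,\dots,2t$. We obtain at most
\[
\exp\Bigl(c_0r\sum_{j\ge1}\frac1{2^jt}\Bigr)=\exp(c_0r/t)
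\]
parts, each of diameter at most $t$. For $a_1,\dots,a_k$ in one part, we have the pointwise bound
\[
\max_i|a_i|\le|a_1|+\Bigl(\sum_i|a_i-a_1|^2\Bigr)^{1/2}.
\]
By the Cauchy--Schwarz inequality, the integral of the right side against $\mu$ is at most $1+t\sqrt k$.
\end{proof}

The following standard lemma passes from tuples to single points.

\begin{lemma}\label{lem:grid}
Let $Y\subset T$ be a subvariety, and let $Z\subset T^k$ be defined by polynomials of degree at most $D$, with $Y^k\not\subset Z$. If $A\subset Y(\Kbar)$ and $A^k\subset Z$, then some polynomial of degree at most $D$ vanishes on $A$ but not identically on $Y$.
\end{lemma}

\begin{proof}
Let $R$ be the space of functions on $Y$ given by polynomials of degree at most $D$. If the conclusion fails, then $R$ injects into the functions on $A$, so $R^{\otimes k}$ injects into the functions on $A^k$. The equations of $Z$ would then vanish on $Y^k$.
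\end{proof}

\section{Results}\label{sec:results}

\subsection{Fibers of the unit equation}

\begin{proof}[Proof of Proposition~\ref{prop:cover}]
We prove by Noetherian induction on the closed subset $B'\subset B$ that there are constants $C$ and $D$ which work for all admissible $b\in B'$. We may assume that $B'$ is irreducible and that its admissible points are dense, and it is enough to treat those $b$ in a dense open subset. Section~\ref{sec:powers} then applies.

Put $t=2c_0/\varepsilon$, and fix $k$ so large that
\begin{equation}\label{eq:k}
k/2>\kappa(1+t\sqrt k)+1.
\end{equation}
Let $Z_0,Z_k,C_0,C_k$ be as in Proposition~\ref{prop:ineq}. Choose $D\ge1$ so that $Z_0$ and $Z_k$ are defined by polynomials of degree at most $D$. By Lemma~\ref{lem:spread}, we may assume that
\[
U_b\subset W_1,\qquad U_b\not\subset Z_0,\qquad U_b^k\subset W_k,\qquad U_b^k\not\subset Z_k.
\]
Put $H_0=2\max(1,C_0,C_k)$. None of these choices depends on $b$ or $\Gamma$.

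By Northcott's theorem, $T(K)$ has only finitely many points with $\|y\|\le H_0$, say $N_0$. Since $\dim U_b\ge1$, each of them lies on a hyperplane that does not contain $U_b$. One further polynomial covers $U_b\cap Z_0$.

By Lemma~\ref{lem:scales}, the remaining points of $U_b\cap\Gamma$ lie in at most $gr$ ranges $H/2\le\|y\|<H$, with $H\ge H_0$. Each range contains finitely many points. We apply Lemma~\ref{lem:cluster} to their vectors $\lambda(y)/H$, taking $I$ to be the union of the supports. This divides the points of the range into at most $\exp(\varepsilon r/2)$ parts.

Let $A$ be one of these parts. For any $y^{(1)},\dots,y^{(k)}\in A$, inequality \eqref{eq:k} gives
\[
\sum_i\|y^{(i)}\|\ge\frac{kH}2>\kappa(1+t\sqrt k)H+H\ge\kappa\,\Bigl\|\max_i|\lambda(y^{(i)})|\Bigr\|_1+C_k.
\]
Hence $A^k\subset Z_k$ by Proposition~\ref{prop:ineq}(a). By Lemma~\ref{lem:grid}, a single polynomial of degree at most $D$ vanishes on $A$ but not identically on $U_b$. Altogether we have used at most $N_0+1+gr\exp(\varepsilon r/2)\le C\exp(\varepsilon r)$ polynomials.
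\end{proof}

\subsection{Subvarieties of tori}

\begin{lemma}\label{lem:hyper}
Assume Conjecture~\ref{conj}. For all $n,\delta\ge1$ and $\varepsilon>0$, there are constants $C$ and $D$ with the following property. Let $f\in\Kbar[x_1,\dots,x_n]$ be irreducible of degree at most $\delta$, with at least three terms, and let $\Gamma\subset(K^*)^n$ have rank at most $r$. Then the zeros of $f$ in $\Gamma$ are covered by the zero sets of at most $C\exp(\varepsilon r)$ polynomials of degree at most $D$, none divisible by $f$.
\end{lemma}

\begin{proof}
After scaling, write $f=x^{\alpha_0}-\sum_{j=1}^mc_jx^{\alpha_j}$, with $m\ge2$, distinct exponents $\alpha_j$, and all $c_j\ne0$. If some $c_j$ is not in $K$, then a Galois conjugate of $f$ different from $f$ vanishes on all $K$-rational zeros of $f$, and we are done. So assume that $c=(c_j)\in T(K)$.

Let $\psi\colon\Gm^n\to T$ be the homomorphism $x\mapsto(x^{\alpha_j-\alpha_0})_j$. Let $\pi\colon T\to B$ be the quotient by its image, and put $b=\pi(c)$. The map $x\mapsto c\,\psi(x)$ sends the hypersurface $f=0$ of $\Gm^n$ onto $U_b$, so $U_b$ is geometrically irreducible.

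Suppose that $\sum_j\beta_jy_j=0$ on $U_b$. Then $f$ divides $\sum_{j\ge1}\beta_jc_jx^{\alpha_j}$. This polynomial has degree at most $\deg f$ and has no term in $x^{\alpha_0}$, so it is zero. Thus $b$ is admissible.

Apply Proposition~\ref{prop:cover} to the group generated by $c$ and $\psi(\Gamma)$, which has rank at most $r+1$. Pull the resulting polynomials back to $\Gm^n$ and clear monomial denominators. For given $n$ and $\delta$ there are only finitely many possibilities for $\psi$ and $\pi$, so the constants are uniform.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use induction on $e=\dim X$, for all $\delta$ and $\varepsilon$ at once. By B\'ezout's inequality, the number and degrees of the irreducible components of $X$ are bounded in terms of $n$ and $\delta$, and each component is defined by polynomials of bounded degree. So we may assume that $X$ is irreducible and is not a coset. Then $1\le e<n$.

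Number the coordinates so that $x_1,\dots,x_e$ are algebraically independent on $X$. For $l>e$, let $f_l(x_1,\dots,x_e,x_l)$ be an irreducible polynomial vanishing on $X$. It involves $x_l$, and its degree is at most $\deg X$. If every $f_l$ had only two terms, then $X$ would be a component of a translate of an $e$-dimensional algebraic subgroup, and hence a coset. So some $f_l$ has at least three terms.

Apply Lemma~\ref{lem:hyper}, with $\varepsilon/2$, to this $f_l$ and to the projection of $\Gamma$ to the coordinates $x_1,\dots,x_e,x_l$. Since $X$ dominates the hypersurface $f_l=0$, none of the resulting polynomials vanishes identically on $X$. Hence $X\cap\Gamma$ is covered by $O(\exp(\varepsilon r/2))$ closed subsets of $X$ of dimension less than $e$. The degrees of their equations are bounded in terms of $K$, $n$, $\delta$ and $\varepsilon$. By induction, the points of $\Gamma$ in each of these subsets are covered by $O(\exp(\varepsilon r/2))$ cosets contained in $X$.
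\end{proof}

\subsection{Unit equations}

\begin{proof}[Proof of Theorem~\ref{thm:unit}]
Apply Theorem~\ref{thm:main} to the hyperplane $X$ given by \eqref{eq:unit}. Suppose that a solution $x$ lies in a coset of positive dimension contained in $X$. Then there are integers $e_1,\dots,e_n$, not all zero, such that $\sum_ia_ix_i\tau^{e_i}=1$ identically in $\tau$. Choose $l$ with $e_l\ne0$. The coefficient of $\tau^{e_l}$ is a vanishing subsum, so $x$ is degenerate. Hence each nondegenerate solution is by itself one of the cosets of the cover.
\end{proof}

In particular, Conjecture~\ref{conj} over $\Q$ implies that $a+b=c$ has at most $C(\varepsilon)\exp(\varepsilon s)$ solutions in coprime integers composed of any $s$ given primes.

\end{document}
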